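\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Kummer laws through marginals]{Characterization of Kummer laws through marginals and their domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kummer laws are characterized by the action of the map
$$
\psi(x,y)=\left(y\,\tfrac{1+\beta(x+y)}{1+\alpha x+\beta y},\;x\,\tfrac{1+\alpha(x+y)}{1+\alpha x+\beta y}\right),\qquad \alpha,\beta\ge0,\ \alpha\ne\beta,
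$$
on one-dimensional marginals alone. For positive independent $X,Y$ let $T$ send the pair of laws of $X$ and $Y$ to the pair of laws of $U$ and $V$, where $(U,V)=\psi(X,Y)$. We show that every periodic point of $T$ is a pair of Dirac or of Kummer laws. No density, moment or entropy is assumed. This strengthens a theorem of Koudou and Weso\l owski, whose hypothesis that $U$ and $V$ are independent makes the pair a fixed point of $T^2$.

We also find the exact domain of attraction. If $X$ and $Y$ are not both constant, then the orbit under $T$ is tight if and only if $X$, $Y$, $\log X$ and $\log Y$ are integrable, and in that case its even terms converge to a pair of Kummer laws.
\end{abstract}

\maketitle

\section{Introduction}

For $\gamma\ge0$ and $a,b,c>0$, let $\mathcal K_\gamma(a,b,c)$ be the scaled Kummer distribution, whose density is proportional to
$$
\tfrac{x^{a-1}e^{-cx}}{(1+\gamma x)^b}\,I_{(0,\infty)}(x).
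$$
It is a gamma distribution when $\gamma=0$. Fix $\alpha,\beta\ge 0$, $\alpha\ne\beta$, and consider the involution of $(0,\infty)^2$
\begin{equation}\label{psi}
\psi(x,y)=\left(y\,\tfrac{1+\beta(x+y)}{1+\alpha x+\beta y},\;x\,\tfrac{1+\alpha(x+y)}{1+\alpha x+\beta y}\right)=:(u,v).
\end{equation}
Let $X\sim\mu$ and $Y\sim\nu$ be positive and independent, and put $(U,V)=\psi(X,Y)$. Koudou and Weso\l owski \cite{KW} proved that, for non-Dirac $\mu$ and $\nu$, the variables $U$ and $V$ are independent exactly when $\mu=\mathcal K_\alpha(a,b,c)$ and $\nu=\mathcal K_\beta(b,a,c)$. In the language of Croydon and Sasada \cite{CS}, they solved the {\it detailed balance equation}
\begin{equation}\label{db}
\psi(\mu\otimes\nu)=\tilde\mu\otimes\tilde\nu,
\end{equation}
which describes the i.i.d.\ invariant measures of the lattice recursion driven by $\psi$. For $(\alpha,\beta)=(1,0)$ the independence property is due to \cite{HV} and its converse to \cite{PW}.

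Sasada and Uozumi \cite{SU} found the independence property of $\psi$ separately, and placed it in a hierarchy of quadrirational Yang--Baxter maps. The detailed balance equations of the other members were solved in \cite{LW} (GIG laws) and \cite{KLPW} (generalized beta laws of the second kind). Under the assumption of positive continuous densities, Gyotoku \cite{Gy} derived all three characterizations from web geometry. Matrix and tree versions of some of these properties are studied in \cite{LPW} and \cite{GSW}. All these characterizations assume independence of the transformed variables. In the case $\alpha\beta=0$ it can be replaced by constancy of regressions \cite{PW}, which is still a condition on the joint law of $(U,V)$.

The Gaussian case suggests that much less should be needed. Besides the Kac--Bernstein characterization by independence, there is P\'olya's characterization by an identity between one-dimensional laws \cite{Po}, and behind it stands the central limit theorem. In kinetic theory, the solution of the Kac equation converges weakly exactly when the initial energy is finite, see \cite{GR}. These results rest on the linearity of the underlying map. For nonlinear maps there are characterizations by an identity in law in which one of the two distributions is prescribed, such as that of Letac and Seshadri \cite{LS}. The work closest to ours is that of Itoh \cite{It}. He considers a two-species Boltzmann equation with Matsumoto--Yor collisions, and uses the $H$-theorem to identify its stationary solutions with positive $C^2$ densities.

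In this paper we prove the analogues of P\'olya's theorem and of the central limit theorem for the map \eqref{psi}. Let $T(\mu,\nu)$ be the pair of laws of $U$ and of $V$. Equation \eqref{db} implies $T^2(\mu,\nu)=(\mu,\nu)$. Theorem \ref{char} says that this consequence, which consists of two identities between one-dimensional laws, already characterizes the Kummer distributions. So does periodicity with any period. Theorem \ref{conv} says that every tight orbit of $T^2$, except for the pairs of Dirac masses, converges to a pair of Kummer laws, and that tightness is equivalent to a moment condition. The initial laws are arbitrary; for instance, each may be carried by two points.

The theorem of \cite{KW} is an ingredient of our proof: we deduce independence from the marginal conditions and then apply it. For laws of finite entropy this deduction is Boltzmann's classical argument, since $T$ increases the entropy by the mutual information of $U$ and $V$. The difficulties come from singular laws and from heavy tails.

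The plan is the following. Section 2 introduces the map $T$ and ends with the two theorems. In Section 3 we prove an $H$-theorem which needs no entropy. In Section 4 we show that a tight orbit does not lose its conserved quantities at $0$ or at $\infty$. Section 5 contains the proof of convergence, in several steps.

\section{The marginal map and the characterization}

Exchanging $\alpha$ with $\beta$ and $x$ with $y$ exchanges $u$ with $v$. In the proofs we therefore assume $\alpha>\beta\ge0$, so that
\begin{equation}\label{order}
\sigma y<u<y,\qquad v>x,\qquad\mbox{where }\sigma=\beta/\alpha\in[0,1).
\end{equation}
As computed in \cite{KW}, $\psi$ preserves the measure $\frac{dx\,dy}{xy}$, and
\begin{equation}\label{ids}
x+y=u+v,\qquad \tfrac{x}{1+\beta y}=\tfrac{v}{1+\alpha u},\qquad \tfrac{y}{1+\alpha x}=\tfrac{u}{1+\beta v}.
\end{equation}
Thus $\Psi(\log x,\log y):=(\log u,\log v)$ is an area preserving involution of $\R^2$. With $s=x+y$ and $D=1+\alpha x+\beta y$, its Jacobian matrix is
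\begin{equation}\label{jac}
\Psi'=\begin{pmatrix}-\frac{(\alpha-\beta)x(1+\beta y)}{(1+\beta s)D}&\frac{\beta y}{1+\beta s}+\frac{1+\alpha x}{D}\\[4pt]
\frac{\alpha x}{1+\alpha s}+\frac{1+\beta y}{D}&\frac{(\alpha-\beta)y(1+\alpha x)}{(1+\alpha s)D}\end{pmatrix}.
\end{equation}
Consequently, for some constant $C$ and all $z\in\R^2$,
\begin{equation}\label{der}
e^{-C(1+|z|)}\le|\partial_i\Psi_j(z)|\le2\quad(i,j=1,2),\qquad \prod_{i,j}\partial_i\Psi_j(z)<0 .
\end{equation}
In particular $\Psi=\Psi^{-1}$ is $4$-Lipschitz, for the Euclidean and for the maximum norm.

\begin{definition}
Let $\mathcal P$ be the set of pairs $\omega=(\mu,\nu)$ of probability measures on $(0,\infty)$, with the topology of weak convergence. The {\it marginal map} $T:\mathcal P\to\mathcal P$ sends $\omega$ to the pair of marginals of $\psi(\mu\otimes\nu)$. We call $\omega$ {\it balanced} if $\psi(\mu\otimes\nu)$ is a product measure. A {\it Dirac pair} is a pair of Dirac masses, and a {\it Kummer pair} is a pair
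$$
\kappa(a,b,c)=\big(\mathcal K_\alpha(a,b,c),\,\mathcal K_\beta(b,a,c)\big),\qquad a,b,c>0.
$$
\end{definition}

The map $T$ is continuous. We write $\omega_n=(\mu_n,\nu_n)=T^n\omega$. We let $X_n\sim\mu_n$ and $Y_n\sim\nu_n$, $n\ge0$, be mutually independent, and put $(U_n,V_n)=\psi(X_n,Y_n)$. Tightness always refers to compact subsets of $(0,\infty)$.

\begin{theorem}[Koudou and Weso\l owski \cite{KW}]\label{KWthm}
A pair of non-Dirac laws is balanced if and only if it is a Kummer pair. Moreover, $T\kappa(a,b,c)=\kappa(b,a,c)$.
\end{theorem}

If exactly one of $X,Y$ is constant, then by \eqref{der} both $U$ and $V$ are strictly monotone functions of the other, so they are dependent. Hence the balanced pairs are the Dirac pairs and the Kummer pairs.

The conserved quantities are collected in the function
$$
Q(x,y)=\left(\log\tfrac{x}{1+\beta y},\ \log\tfrac{y}{1+\alpha x},\ -x-y\right).
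$$
We put $\bar Q(\omega)=\E\,Q(X_0,Y_0)$ whenever
\begin{equation}\label{mom}
\E\left(X_0+Y_0+|\log X_0|+|\log Y_0|\right)<\infty.
\end{equation}

\begin{proposition}\label{cons}
Let $\omega$ satisfy \eqref{mom}.
\begin{enumerate}
\item[(a)] The orbit of $\omega$ is tight, its terms satisfy \eqref{mom}, and $\bar Q(\omega_{2n})=\bar Q(\omega)$.
\item[(b)] If $\bar Q(\omega)=\bar Q(\omega')$ for a Dirac pair $\omega'$, then $\omega=\omega'$.
\item[(c)] Distinct Kummer pairs have distinct values of $\bar Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each $Q_i$ is the sum of a function of $x$ and a function of $y$. By \eqref{ids}, $Q\circ\psi=(Q_2,Q_1,Q_3)$. The invariant function $-Q_1-Q_2-Q_3$ lies between two positive multiples of $x+y+|\log x|+|\log y|$. The three claims follow.

(b) Let $\omega'=(\delta_{x_0},\delta_{y_0})$. The linear system
$$
a=b\,\tfrac{\alpha x_0}{1+\alpha x_0}+x_0,\qquad b=a\,\tfrac{\beta y_0}{1+\beta y_0}+y_0
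$$
has a positive solution. For it, $aQ_1+bQ_2+Q_3$ is strictly concave in $(\log x,\log y)$ and has a critical point at $(x_0,y_0)$. Only $\omega'$ gives this function its maximal mean.

(c) For $\theta=(a,b,c)$, the product of the laws in $\kappa(\theta)$ is proportional to $e^{\<\theta,Q\>}\frac{dx\,dy}{xy}$. The two relative entropies between such products add up to $\<\theta-\theta',\bar Q(\kappa(\theta))-\bar Q(\kappa(\theta'))\>$, and this sum is positive if the products differ.
\end{proof}

We can now state the main results. In both, $\alpha,\beta\ge0$ and $\alpha\ne\beta$.

\begin{theorem}\label{char}
Let $X,Y$ be positive, independent and not both constant, and let $(U,V)=\psi(X,Y)$. Take independent $U'\eqd U$ and $V'\eqd V$, and let $(X',Y')=\psi(U',V')$. If
\begin{equation}\label{marg}
X'\eqd X\qquad\mbox{and}\qquad Y'\eqd Y,
\end{equation}
then for some $a,b,c>0$
$$
(X,Y)\sim\mathcal K_\alpha(a,b,c)\otimes\mathcal K_\beta(b,a,c),\qquad (U,V)\sim\mathcal K_\alpha(b,a,c)\otimes\mathcal K_\beta(a,b,c).
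$$
More generally, this conclusion holds if the pair $\omega$ of laws of $X$ and $Y$ satisfies $T^k\omega=\omega$ for some $k\ge1$. If $k$ is odd, and in particular if $U\eqd X$ and $V\eqd Y$, then $a=b$.
\end{theorem}

\begin{theorem}\label{conv}
For $\omega\in\mathcal P$ which is not a Dirac pair, the following are equivalent:
\begin{enumerate}
\item[(i)] the orbit $(T^n\omega)_{n\ge0}$ is tight;
\item[(ii)] $\omega$ satisfies \eqref{mom};
\item[(iii)] $T^{2n}\omega\to\kappa(a,b,c)$ and $T^{2n+1}\omega\to\kappa(b,a,c)$ for some $a,b,c>0$.
\end{enumerate}
In this case $\kappa(a,b,c)$ is the unique Kummer pair with $\bar Q(\kappa(a,b,c))=\bar Q(\omega)$. If the relative entropy of $\mu_{2n}\otimes\nu_{2n}$ with respect to its limit is finite for some $n$, then it tends to $0$.
\end{theorem}

The last assertion is a counterpart of Barron's entropic central limit theorem \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{char}, given Theorem \ref{conv}]
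Condition \eqref{marg} says that $T^2\omega=\omega$. A periodic orbit is tight, so $\omega=\lim_nT^{2kn}\omega$ is a Kummer pair. Theorem \ref{KWthm} gives the law of $(U,V)$. For odd $k$ we get $\kappa(a,b,c)=\kappa(b,a,c)$, and the behaviour of the densities at $0$ gives $a=b$.
\end{proof}

\begin{remark}
If $U$ and $V$ are independent, then \eqref{marg} holds because $\psi$ is an involution. So Theorem \ref{char} contains the characterization of \cite{KW}. For the lattice recursion $(x_n^1,y_n)=\psi(x^0_n,y_{n-1})$ of \cite{CS} it has the following meaning. Suppose that the $x_n^0$ are i.i.d.\ and non-Dirac, that the $y_n$ have a common law, and that $y_{n-1}$ is independent of $x_n^0$. If the law of one site is preserved for one time step, that is $x_0^1\eqd x_0^0$, then this law is $\mathcal K_\alpha(a,a,c)$.
\end{remark}

\begin{remark}
One of the two identities $U\eqd X$, $V\eqd Y$ is not enough. Let $\alpha\beta>0$ and let $\mu$ be any law with compact support in $(0,\infty)$. Then $V$ stays in a fixed compact set, whatever $\nu$ is. By the Schauder--Tychonoff theorem, some $\nu$ gives $V\eqd Y$.
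\end{remark}

\section{An $H$-theorem without entropy}

In this section and in Section 5 we use logarithmic coordinates. A law on $(0,\infty)$ is identified with its image on $\R$, and we write $Z=(\log X,\log Y)$ and $W=\Psi(Z)$.

A {\it $\delta$-cell} of $\R^d$, $d\in\{1,2\}$, is a set $\delta(k+[0,1)^d)$ with $k\in\Z^d$. For a finite measure $m$, let $m[z]_\delta$ be the mass of the $\delta$-cell containing $z$, and define the Gaussian transform
$$
m\<z\>_\delta=\int e^{-|z'-z|^2/\delta^2}\,m(dz')\ \ge\ e^{-2}\,m[z]_\delta .
$$

\begin{lemma}\label{cells}
There is a constant $C$, depending only on $\alpha$ and $\beta$, with the following properties.
\begin{enumerate}
\item[(a)] If $\xi\sim m$, $m'$ is a finite measure and $K\ge1$, then $\E\,\frac{m'\<\xi\>_{K\delta}}{m[\xi]_\delta}\le CK^2\|m'\|$.
\item[(b)] If $\xi\sim m$ and $\xi'\sim m'$ are real, then $\E\left|\log\frac{m'[\xi']_\delta}{m[\xi]_\delta}\right|\le C+\frac2\delta\,\E|\xi-\xi'|$.
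\item[(c)] Let $Z$ have independent coordinates, let $Z_i\sim m$ and $W_j\sim m'$, and let $\delta\le1$. Then $\E\left[\frac{m'[W_j]_\delta}{m[Z_i]_\delta}\,e^{-C(1+|Z|)}\right]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $I$ and $J$ run over $\delta$-cells.

(a) The expectation is at most $\int\sum_I\sup_{z\in I}e^{-|z'-z|^2/(K\delta)^2}\,m'(dz')$.

(b) We have
$$
\E\left[\tfrac{m'[\xi']_\delta}{m[\xi]_\delta}\,e^{-|\xi-\xi'|/\delta}\right]\le\sum_{I,J}m'(J)\,e^{-\mathrm{dist}(I,J)/\delta}\le 5.
$$
This bounds the positive part of the logarithm. The negative part is bounded by symmetry.

(c) Condition on the other coordinate of $Z$. Then $W_j=F(Z_i)$ with $F$ strictly monotone. Put $w_I=\frac13\min(1,\inf_I|F'|)$. By \eqref{der}, for $C$ large, $e^{-C(1+|Z|)}\le w_I$ when $Z_i\in I$. So the conditional expectation is at most
$$
\sum_Jm'(J)\sum_{I:\,F(I)\cap J\ne\emptyset}w_I .
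$$
The intervals $F(I)$ are disjoint and have lengths at least $3w_I\delta$. Among those meeting $J$, at most two are not contained in $J$. Hence the inner sum is at most $\frac13+\frac23$.
\end{proof}

The next result is the core of the characterization. Its proof averages over scales, a device familiar from fractal geometry, see e.g.\ \cite{HS}.

\begin{proposition}\label{Hthm}
Let $\omega$ be a random element of a compact subset of $\mathcal P$, and assume that $T\omega\eqd\omega$. Then $\omega$ is almost surely balanced.
\end{proposition}

\begin{proof}
Write $\omega=(\mu,\nu)$ and $T\omega=(\mu',\nu')$. Given $\omega$, let $(X,Y)\sim\mu\otimes\nu$. Expectations include the randomness of $\omega$, and Lemma \ref{cells} is applied conditionally on $\omega$. By assumption, $(\mu',U)\eqd(\mu,X)$ and $(\nu',V)\eqd(\nu,Y)$. In logarithmic coordinates put
$$
m=\mu\otimes\nu,\qquad m'=\Psi(\mu'\otimes\nu').
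$$
We have to prove that $m'=m$ almost surely.

\smallskip
{\it Step 1: $W_1-Z_2$ and $W_2-Z_1$ are integrable.}
For $\beta>0$ they are bounded. For $\beta=0$ we have $Y/U=1+\alpha X$, $V/X=1+\alpha U$ and $X\eqd U\le Y$, so it suffices to show that $\E Y^2<\infty$.

Let $h(x)=1-e^{-\tau x}$, $\tau>0$. From $U+V=X+Y$, $U\eqd X$ and $V\eqd Y$ we get $\E\,h(U)h(V)=\E\,h(X)h(Y)$. By compactness there is a compact set in which $X$ lies with conditional probability at least $\frac12$, given $(\omega,Y)$. On this event $U,V\ge\lambda Y$ for a constant $\lambda\in(0,1)$. Since $h(\lambda y)\ge\lambda h(y)$, we get $\E\,h(U)h(V)\ge c\|h(Y)\|_2^2$ with $c=\lambda^2/2$. Choose $K$ such that $\P(X>K\,|\,\omega)\le c^2/4$ almost surely. As $\|h(X)\|_2\le\|h(Y)\|_2$,
$$
\E\,h(X)h(Y)\le \tau K\|h(Y)\|_2+\|h(X)\|_2\,\|h(Y)I_{X>K}\|_2\le\tau K\|h(Y)\|_2+\tfrac c2\|h(Y)\|_2^2 .
$$
Thus $\|h(Y)/\tau\|_2\le2K/c$, and we let $\tau\to0$.

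\smallskip
{\it Step 2: the balance of information at one scale.}
For $t\in\R$ and $\delta=e^{-t}$ put
\begin{align*}
A_1(t)&=-\log\mu\<Z_1\>_\delta,& A_2(t)&=-\log\nu\<Z_2\>_\delta,\\
B_1(t)&=-\log\mu'\<W_1\>_\delta,& B_2(t)&=-\log\nu'\<W_2\>_\delta,
\end{align*}
and $S=B_1+B_2-A_1-A_2$. The four functions are finite, nonnegative and nondecreasing, and $B_i(t)\eqd A_i(t)$. By Lemma \ref{cells}(a), replacing a Gaussian transform by the cell mass changes any of them by a variable bounded in $L^2$, uniformly in $t$. By the same lemma, for each $R>0$,
\begin{equation}\label{incr}
\sup_t\|A_i(t+R)-A_i(t-R)\|_2+\sup_t\|B_i(t+R)-B_i(t-R)\|_2<\infty .
\end{equation}
By Step 1 and Lemma \ref{cells}(b), $B_1-A_2$ and $B_2-A_1$ are integrable for each $t$. The variable $(B_1\wedge n-A_2\wedge n)+(B_2\wedge n-A_1\wedge n)$ has mean zero, so dominated convergence gives $\E S(t)=0$. Since $\Psi^{-1}$ is $4$-Lipschitz, $e^{-S(t)}\le m'\<Z\>_{4\delta}/m\<Z\>_\delta$. Using Lemma \ref{cells}(a) once more, we obtain
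\begin{equation}\label{S}
\E S(t)=0,\qquad \sup_t\E\,e^{-S(t)}<\infty .
\end{equation}

In particular $S(t)$ is bounded in probability. By Lemma \ref{cells}(c), so are the negative parts of the four differences $B_j(t)-A_i(t)$, $t\ge0$. These differences add up in pairs to $S(t)$, so their positive parts are bounded in probability as well. Therefore
\begin{equation}\label{dim}
A_1(t)-A_2(t)=O_P(1),\qquad B_1(t)-B_2(t)=O_P(1)\qquad(t\to\infty).
\end{equation}

\smallskip
{\it Step 3: kernels adapted to $\Psi$.}
Let $q_r(h)=e^{2r}h_1^2+e^{-2r}h_2^2$ for $h\in\R^2$. By the sign condition in \eqref{der}, we can define $r=r(z)$ by
$$
e^{4r}=-\tfrac{\partial_1\Psi_2\,\partial_2\Psi_2}{\partial_1\Psi_1\,\partial_2\Psi_1}.
$$
Then the quadratic form $q_r\circ\Psi'(z)$ is diagonal. Its determinant is $1$, so it equals $q_s$ for some $s=s(z)$. Both $r$ and $s$ are continuous. Evaluate them at $Z$, and put
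$$
k(z')=e^{-q_s(z'-Z)/\delta^2},\qquad \tilde k(z')=e^{-q_r(\Psi(z')-\Psi(Z))/\delta^2},
$$
$$
\tilde S(t)=B_1(t+r)+B_2(t-r)-A_1(t+s)-A_2(t-s)=-\log\tfrac{m'(\tilde k)}{m(k)},
$$
where $m(k)=\int k\,dm$. Let $m'=\phi\, m+m^\perp$ be the Lebesgue decomposition, with $\phi$ jointly measurable in $(\omega,z)$. We claim that
\begin{equation}\label{leb}
e^{-\tilde S(t)}\to\phi(Z)\quad\mbox{in probability as }t\to\infty .
\end{equation}

It is enough to prove this for fixed $\omega$, on the event $\mathcal A=\{|Z|\le R_0\}$. If $|z'-Z|\le\delta^{3/4}$, then by Taylor's formula the exponents of $k$ and $\tilde k$ differ by $O(\delta^{1/4})$. Otherwise both kernels are at most $\exp(-c\delta^{-1/2})$. Moreover $m(k)\ge c\,m[Z]_\delta$. Only $O(\delta^{-2})$ cells meet the disc $|z|\le R_0$, so $m(k)\ge\delta^3$ on $\mathcal A$, except with probability $O(\delta)$. Hence it suffices to show that $m'(k)/m(k)\to\phi(Z)$ in probability on $\mathcal A$.

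Given $\eps>0$, write $m'=f m+m_1+m_2$. Here $f$ is bounded and continuous with $\int|f-\phi|\,dm<\eps$, the measure $m_1$ is carried by a compact $m$-null set, and the signed measure $m_2$ has total variation less than $2\eps$. The estimates above show that $(fm+m_1)(k)/m(k)\to f(Z)$ in probability on $\mathcal A$. By Lemma \ref{cells}(a), the integral of $|m_2|(k)/m(k)$ over $\mathcal A$ is at most $C(R_0)\eps$. As $\eps$ is arbitrary, \eqref{leb} follows.

\smallskip
{\it Step 4: averaging over scales.}
On $\mathcal A$ the variables $r$ and $s$ are bounded. By \eqref{incr}, $(\tilde S(t)-S(t))I_{\mathcal A}$ is bounded in $L^2$. Also, on $\mathcal A$,
$$
\int_0^N\big(A_1(t+s)-A_1(t)\big)dt=\int_N^{N+s}A_1(t)\,dt-\int_0^sA_1(t)\,dt=sA_1(N)+O_P(1),
$$
and likewise for the other three terms. Thus, by \eqref{dim},
$$
\int_0^N(\tilde S-S)\,dt=r\,(B_1-B_2)(N)-s\,(A_1-A_2)(N)+O_P(1)=O_P(1)\quad\mbox{on }\mathcal A.
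$$
It follows that $\frac1N\int_0^N\E[\tilde S-S;\mathcal A]\,dt\to0$. By \eqref{S},
$$
\E[S(t);\mathcal A]=-\E[S(t);\mathcal A^c]\le C\,\P(\mathcal A^c)^{1/2},
$$
with $C$ independent of $t$ and $R_0$. The negative parts of $\tilde S(t)I_{\mathcal A}$ are bounded in $L^2$. So \eqref{leb} and Fatou's lemma give
$$
\E[-\log\phi(Z);\mathcal A]\le\liminf_{t\to\infty}\E[\tilde S(t);\mathcal A]\le C\,\P(\mathcal A^c)^{1/2}.
$$
We also have $\E\,\phi(Z)\le1$. Letting $R_0\to\infty$, we get $\E[\phi(Z)-1-\log\phi(Z)]\le0$. Hence $\phi(Z)=1$ almost surely, and $m'=m$.
\end{proof}

\begin{remark}
Steps 2--4 apply to every smooth area preserving involution which satisfies \eqref{der} and for which $u/y$ and $v/x$ are bounded away from $0$ and $\infty$. For distinct $\alpha,\beta>0$ this covers the other maps of \cite{SU}, namely the discrete KdV map $\big(y\frac{1+\beta xy}{1+\alpha xy},\,x\frac{1+\alpha xy}{1+\beta xy}\big)$ and
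$$
H_I^+(x,y)=\left(\tfrac y\alpha\,\tfrac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\ \tfrac x\beta\,\tfrac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right).
$$
Indeed, both preserve $\frac{dx\,dy}{xy}$. As in \eqref{jac}, the entries of $\Psi'$ are bounded by $2$ and are quotients of polynomials with positive coefficients, up to the factors $\alpha-\beta$ and $\beta-\alpha$ on the diagonal. Taking $\omega$ uniform on a periodic orbit, we see that for these parameters independence can be replaced by \eqref{marg} in the characterizations of \cite{LW} and \cite{KLPW} too.
\end{remark}

\section{Tails of a tight orbit}

In this section we use the original coordinates. By \eqref{ids}, the energy $\mathcal E=\E(X_n+Y_n)\in(0,\infty]$ does not depend on $n$.

\subsection{The tail at infinity}
A large value gains energy when it plays the role of $X$, and loses more at the next step, in the role of $Y$. We exploit this drift by means of a truncation level which moves with time. For moment bounds under negative drift in a linear setting, compare \cite{PR}.

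\begin{proposition}\label{infty}
If the orbit of $\omega$ is tight, then
$$
\mathcal E_*:=\lim_{M\to\infty}\liminf_{n\to\infty}\E(X_n\wedge M+Y_n\wedge M)=\mathcal E .
$$
In particular, if $\mathcal E_*<\infty$, then $(X_n)$ and $(Y_n)$ are uniformly integrable.
\end{proposition}

\begin{proof}
Clearly $\mathcal E_*\le\mathcal E$. Suppose that $\mathcal E_*<\mathcal E$.

\smallskip
{\it Step 1: constants.}
By tightness and \eqref{order}, there are $c_0>0$ and $M_0\ge1$ such that $\E[U_n-\sigma Y_n;\,Y_n\le M_0]\ge c_0$ for all $n$. Choose $\rho>1$ with $\rho\sigma<1$ and
$$
c:=(\rho-1)c_0-(1-\rho\sigma)(\mathcal E_*+1)>0 .
$$
(Take $\rho$ close to $1/\sigma$, or large if $\sigma=0$.) Fix $0<\eps<\min\{\frac13,\frac c{400},\frac12(\mathcal E-\mathcal E_*)\}$. Then fix $M\ge M_0$ and $n_0$ such that
\begin{equation}\label{bulk}
\E\left(X_n\wedge\tfrac M2+Y_n\wedge\tfrac M2\right)\ge\mathcal E_*-\eps,\qquad n\ge n_0 .
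\end{equation}
Write $\bar x=xI_{x\le M}$, $x_n=\E\bar X_n$ and $y_n=\E\bar Y_n$. Since $U_n<Y_n$, we have $x_{n+1}\ge\E[U_n;Y_n\le M]\ge\sigma y_n+c_0$. Hence
\begin{equation}\label{drift}
(\rho-1)x_{n+1}-(1-\sigma)y_n\ge c\qquad\mbox{whenever }y_n\le\mathcal E_*+1 .
\end{equation}
Below, $C$ may depend on all these constants, but not on $L$, $n$ or $N$.

\smallskip
{\it Step 2: one collision.}
For $L\ge M$ let
$$
\varphi(x)=\varphi_L(x)=L\arctan\tfrac xL,\qquad g(x)=g_L(x)=1-\varphi'(x)=\tfrac{x^2}{L^2+x^2},
$$
$$
\Delta(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)=\int_0^y\big(g(x+t)-g(t)\big)\,dt .
$$
The function $\Delta$ is nonnegative, symmetric and nondecreasing in each variable. We have $\varphi(x)\ge\frac34(x\wedge L)$, and $g(\lambda x)\ge\lambda^2g(x)$ for $\lambda\le1$. Further,
\begin{align}
\Delta(x,y)&\le4g(x)(y\wedge L)&&\mbox{for }y\le x,\label{D1}\\
|\Delta(x,y)-yg(x)|&\le\eps g(x)+CL^{-2}&&\mbox{for $y$ in a fixed bounded set.}\label{D2}
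\end{align}
For \eqref{D1}, use $\Delta\le yg(2x)$ if $y\le L$, and $\Delta\le\pi L/2$ with $g(x)\ge\frac12$ if $y>L$. For \eqref{D2}, use $0\le g(x+t)-g(x)\le\frac{2xt+t^2}{L^2+x^2}$ and $g(t)\le t^2/L^2$. With $x^*=(x\wedge L)I_{x>M}$, these two bounds give
\begin{equation}\label{up}
\Delta(x,y)\le g(x)(\bar y+\eps+4y^*)+g(y)(\bar x+\eps+4x^*)+CL^{-2}.
\end{equation}

We claim that also
\begin{equation}\label{low}
\Delta(u,v)\ge g(x)(\sigma\bar y-\eps)+g(y)(\rho\bar x-\eps)-CL^{-2}.
\end{equation}
There are $\lambda\in(0,1)$ and $M'\ge M$ such that $u\ge\lambda y$ and $v\ge\rho\lambda^{-2}x$ whenever $x\le M$ and $y>M'$. Indeed, let $y\to\infty$ with $x\le M$. If $\beta>0$, then $u/y\to1$ and $v/x\to1/\sigma>\rho$ uniformly. If $\beta=0$, then $u/y\ge1/(1+\alpha M)$ and $v/x\to\infty$ uniformly. In this region \eqref{low} follows from \eqref{D2} applied to $\Delta(\lambda y,\rho\lambda^{-2}x)$. If $y\le M$ and $x>M'$, it follows from $\Delta(u,v)\ge\Delta(x,\sigma y)$ and \eqref{D2}. In the remaining cases either $x,y>M$ or $x,y\le M'$, and the right-hand side of \eqref{low} is nonpositive for $C$ large.

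\smallskip
{\it Step 3: a moving level.}
Let $L$ be large. Since $\varphi_L(x)\le x\wedge2L$, there is $N>n_0$ with $\E[\varphi_L(X_N)+\varphi_L(Y_N)]\le\mathcal E_*+\eps$. For $n_0\le n\le N$ put $L_n=L+\eps(N-n)$ and
$$
G_n=\E[\varphi_{L_n}(X_n)+\varphi_{L_n}(Y_n)],\qquad p_n=\E\,g_{L_n}(X_n),\qquad q_n=\E\,g_{L_n}(Y_n).
$$
By tightness $p_n+q_n=o(1)$, where $o(1)$ refers to $L\to\infty$ and is uniform in $n$ and $N$. Since $V_n>X_n$ and $L_{n+1}<L_n$, we have $q_{n+1}\ge p_n$. Note that
$$
0\le\partial_L\varphi_L\le\pi g_L,\qquad g_{L_{n+1}}\le4g_{L_n},\qquad g(u)+g(v)\le8\big(g(x)+g(y)\big).
$$
As $u+v=x+y$, we get, with $\Delta$ taken at level $L_n$,
\begin{equation}\label{step}
G_{n+1}-G_n\ge\E\,\Delta(U_n,V_n)-\E\,\Delta(X_n,Y_n)-32\pi\eps(p_n+q_n).
\end{equation}
By \eqref{D1}, $\E\,\Delta(X_n,Y_n)\le6(p_n+q_n)G_n$, so that
\begin{equation}\label{crude}
G_{n+1}\ge(1-o(1))G_n-o(1).
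\end{equation}

Call $n$ {\it low} if $G_n\le\mathcal E_*+2\eps$. At all sufficiently large levels,
$$
\varphi(x)\ge\bar x-\eps\qquad\mbox{and}\qquad\varphi(x)\ge x\wedge\tfrac M2+\tfrac14x^*-\eps .
$$
In view of \eqref{bulk}, a low $n$ therefore satisfies $y_n\le\mathcal E_*+1$ and $\E(X_n^*+Y_n^*)\le20\eps$ at level $L_n$. Insert \eqref{up} and \eqref{low} into \eqref{step}, and use the independence of $X_n$ and $Y_n$. For low $n<N$ this gives
\begin{equation}\label{fine}
G_{n+1}-G_n\ge\big((\rho-1)x_n-200\eps\big)q_n-\big((1-\sigma)y_n+200\eps\big)p_n-CL_n^{-2}.
\end{equation}

The index $N$ is low. For large $L$ the index $n_0$ is not, because $\varphi_L(x)\uparrow x$ and $\mathcal E>\mathcal E_*+2\eps$. Let $l>n_0$ be the least index such that $l,\dots,N$ are all low. By \eqref{crude}, $G_l\ge\mathcal E_*+2\eps-o(1)$. Sum \eqref{fine} over $l\le n<N$. By \eqref{drift} and $q_{n+1}\ge p_n$, the term with $q_{n+1}$ and the term with $p_n$ have a nonnegative sum. The two unpaired terms are at least $-o(1)$, and $\sum_{n<N} L_n^{-2}\le1/(\eps L)$. Hence $G_N\ge\mathcal E_*+2\eps-o(1)$. For large $L$ this contradicts the choice of $N$.
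\end{proof}

\subsection{The tail at zero}

\begin{proposition}\label{zero}
If the orbit of $\omega$ is tight and $\mathcal E<\infty$, then $(\log X_n)$ and $(\log Y_n)$ are uniformly integrable.
\end{proposition}

\begin{proof}
Only the negative parts need attention. Since $Y_n>U_n\eqd X_{n+1}$, and since $\omega$ may be replaced by $T\omega$, it suffices to treat $X_{2k}$. Define
$$
\xi_0=X_0,\qquad \xi_{k+1}=\psi_1\big(X_{2k+1},\psi_2(\xi_k,Y_{2k})\big),
$$
so that $\xi_k\sim\mu_{2k}$. By \eqref{ids}, $v/x=\frac{1+\alpha u}{1+\beta y}$ and $u/y=\frac{1+\beta v}{1+\alpha x}$. Hence the increments of $\log\xi_k$ are integrable, and their means telescope:
\begin{equation}\label{tele}
\E\log(\xi_0/\xi_k)=\E\log(1+\beta Y_0)-\E\log(1+\beta Y_{2k})\ge-\beta\mathcal E .
\end{equation}

The function $\ell(x)=\log\frac{1+\alpha x}{1+\beta x}$ is positive and strictly increasing. From \eqref{psi}, $u/y\ge e^{-\ell(x)}$ and $v/x\ge e^{\ell(y)}/(1+\alpha x)$. Therefore
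$$
\xi_{k+1}^{-1}\le e^{\zeta_k}(\xi_k^{-1}+\alpha),\qquad \zeta_k=\ell(X_{2k+1})-\ell(Y_{2k}),
$$
and $\zeta_k$ is independent of $(\xi_0,\xi_k)$. By tightness and \eqref{order}, the means $\E\,\zeta_k=\E[\ell(U_{2k})-\ell(Y_{2k})]$ are bounded above by a negative constant. Also $\E\,e^{|\zeta_k|}\le(1+\alpha\mathcal E)^2$. So there are $\theta,r\in(0,1)$ with $\E\,e^{\theta\zeta_k}\le r$ for all $k$, and consequently
\begin{equation}\label{lyap}
\E(\xi_k^{-\theta}\,|\,\xi_0)\le r^k\xi_0^{-\theta}+C .
\end{equation}

By \eqref{tele}, \eqref{lyap} and Jensen's inequality, $-\theta\beta\mathcal E\le\E\log(r^k+C\xi_0^\theta)$. Letting $k\to\infty$ shows that $\E\log\xi_0>-\infty$. Jensen's inequality and dominated convergence now give
$$
\sup_k\E\log(1+\eps\xi_k^{-\theta})\le\E\log\big(1+\eps(\xi_0^{-\theta}+C)\big)\to0\qquad(\eps\to0).
$$
Since $\log(1+\eps x^{-\theta})\ge(\theta\log\frac1x-\log\frac1\eps)_+$, this is the required uniform integrability.
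\end{proof}

\section{Proof of Theorem \ref{conv}}

\subsection{The moments and a Kummer limit point}\label{first}
Clearly (iii) implies (i), and (ii) implies (i) by Proposition \ref{cons}(a). From now on assume (i).

Any limit of the empirical measures $\frac1N\sum_{n<N}\delta_{\omega_n}$ is $T$-invariant, and is carried by the compact set of limit points of the orbit. By Proposition \ref{Hthm}, some limit point $\kappa$ is a Dirac pair or a Kummer pair. Replacing $\kappa$ by $T\kappa$ if necessary, we may assume that it is a limit point of $(\omega_{2n})$. The laws in $\kappa$ have finite means, so $\mathcal E_*<\infty$. Propositions \ref{infty} and \ref{zero} now give (ii).

Let $\mathcal C$ be the closure of $\{\omega_{2n}:n\ge0\}$. It is compact, and $T^2\mathcal C\subset\mathcal C$. By the same two propositions, in logarithmic coordinates,
\begin{equation}\label{ui}
|\xi|+e^\xi\ \mbox{ is uniformly integrable for the laws occurring in }\mathcal C\cup T\mathcal C .
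\end{equation}
Hence $\bar Q=\bar Q(\omega)$ on $\mathcal C$. By Proposition \ref{cons}(b),(c), $\kappa=(\mu_*,\nu_*)$ is a Kummer pair, and it is the only balanced pair in $\mathcal C$. It remains to prove that the whole sequence $(\omega_{2n})$ converges to $\kappa$.

\subsection{Two steps are smoothing}
Call a family of densities {\it regular} if, for each $\eps>0$, all of them become bounded by a common constant and supported in a common compact set after removal of mass at most $\eps$. The following lemma is of the same nature as Lions' compactness theorem for the gain term of the Boltzmann equation \cite{Li}.

\begin{lemma}\label{smooth}
Let $\eta_j\to\eta$ in $\mathcal P$, and let the laws in the pairs $\eta_j$ have a regular family of densities. Then $T^2\eta_j\to T^2\eta$ in total variation.
\end{lemma}

\begin{proof}
Since $T$ is continuous, it suffices to prove relative compactness in total variation. Regularity is preserved by products, by $\Psi$ and by taking marginals. So each law in $T^2\eta_j$ is the image of a density $f_j(z)p_j(t)$ on $\R^2\times\R$, with $(f_j)$ and $(p_j)$ regular, under
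$$
F(z,t)=\Psi_1\big(\Psi_1(z_1,t),z_2\big)\qquad\mbox{or}\qquad F(z,t)=\Psi_2\big(z_2,\Psi_2(t,z_1)\big).
$$
The ratio $\partial_{z_1}F/\partial_{z_2}F$ never vanishes. It tends to $0$ as $t\to-\infty$. Indeed, the inner function then tends to $-\infty$, while by \eqref{jac} $\partial_1\Psi_1/\partial_2\Psi_1\to0$ as $x\to0$ and $\partial_2\Psi_2/\partial_1\Psi_2\to0$ as $y\to0$. Thus the ratio depends on $t$, which means that the Jacobian of $z\mapsto(F,\partial_tF)$ is not identically zero. Being real analytic, this Jacobian vanishes only on a closed null set.

Remove a small mass, uniformly in $j$, and use a partition of unity. It is then enough to treat the images $\lambda_j$ under $F$ of densities $\chi(z,t)f_j(z)p_j(t)$. Here $f_j$ and $p_j$ are uniformly bounded, and $\chi$ is a fixed smooth function supported in a small box on which
\begin{equation}\label{bil}
|F(z,t)-F(z',t)|+|\partial_tF(z,t)-\partial_tF(z',t)|\ge c|z-z'| .
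\end{equation}
By the Cauchy--Schwarz inequality, the Fourier transform of $\lambda_j$ satisfies
$$
|\hat\lambda_j(\tau)|^2\le C\int\Big|\int e^{i\tau F(z,t)}\chi(z,t)f_j(z)\,dz\Big|^2dt .
$$
Let $w\ge I_{[1,2]}$ be smooth and supported in $(\frac12,3)$, and let $\Lambda\ge1$. Multiply by $w(\tau/\Lambda)$, integrate in $\tau=\Lambda l$ and expand the square. We get
$$
\int_\Lambda^{2\Lambda}|\hat\lambda_j|^2\,d\tau\le C\Lambda\iint\Big|\iint e^{i\Lambda l(F(z,t)-F(z',t))}w(l)\chi(z,t)\chi(z',t)\,dl\,dt\Big|\,dz\,dz' .
$$
As a function of $(l,t)$, the phase $l(F(z,t)-F(z',t))/|z-z'|$ has uniformly bounded derivatives of each order. By \eqref{bil} its gradient is bounded away from $0$. Three integrations by parts bound the inner integral by $C(1+\Lambda|z-z'|)^{-3}$, so the right-hand side is at most $C/\Lambda$.

Summing over dyadic $\Lambda$, we see that the $\lambda_j$ have densities which are bounded in the Sobolev space $H^{1/4}(\R)$ and have a common compact support. Such a family is relatively compact in $L^1$.
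\end{proof}

\subsection{Relative entropy at a fixed scale}
For $\eta=(\mu,\nu)$ let $H(\eta)\in[0,\infty]$ be the relative entropy of $\mu\otimes\nu$ with respect to $\mu_*\otimes\nu_*$. Relative entropy is invariant under the bijection $\psi$. With respect to a product measure, it is the sum of the relative entropies of the marginals and of the mutual information. Since $\kappa$ and $T\kappa$ are balanced, $H(T^2\eta)\le H(\eta)$, and equality with finite values forces $\eta$ to be balanced. By Section \ref{first},
\begin{equation}\label{strict}
H(T^2\eta)<H(\eta)\qquad\mbox{if }\eta\in\mathcal C\mbox{ and }0<H(\eta)<\infty .
\end{equation}

The entropy $H$ may be infinite along the whole orbit. For $\delta\le1$ we therefore consider
$$
H_\delta(\eta)=\sum_I\mu(I)\log\tfrac{\mu(I)}{\mu_*(I)}+\sum_I\nu(I)\log\tfrac{\nu(I)}{\nu_*(I)}\ \le\ H(\eta),
$$
where $I$ runs over $\delta$-cells. This is the value of $H$ at the pair formed by $\sum_I\mu(I)\mu_*(\cdot\,|I)$ and $\sum_I\nu(I)\nu_*(\cdot\,|I)$. Lower semicontinuity of $H$ gives
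\begin{equation}\label{lsc}
H(\eta)\le\liminf_jH_{\delta_j}(\eta_j)\qquad\mbox{if }\eta_j\to\eta\mbox{ and }\delta_j\to0 .
\end{equation}
From the form of the Kummer densities,
\begin{equation}\label{ref}
-C\le\log\tfrac{\delta}{\mu_*[\xi]_\delta}\le C(1+|\xi|+e^\xi),\qquad\delta\le1,
\end{equation}
and the same holds for $\nu_*$.

\begin{lemma}\label{key}
Let $\eta_j\to\eta$ in $\mathcal C$, let $\delta_j\to0$, and assume that $\sup_jH_{\delta_j}(\eta_j)<\infty$. Then $H_{\delta_j}(T^2\eta_j)\to H(T^2\eta)$.
\end{lemma}

\begin{proof}
For a variable $\xi\sim m$ put $\iota_j(\xi)=\log^+(m[\xi]_{\delta_j}/\delta_j)$. Let $Z$ have independent coordinates with the laws in $\eta_j$. The negative part of a log-likelihood ratio has an exponential tail. So the assumption and \eqref{ref} show that $\iota_j(Z_1)$ and $\iota_j(Z_2)$ are bounded in $L^1$, uniformly in $j$.

\smallskip
{\it Step 1: uniform integrability.}
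By Lemma \ref{cells}(c), for $i=1,2$,
$$
\iota_j(W_i)\le\min\{\iota_j(Z_1),\iota_j(Z_2)\}+C(1+|Z|)+\zeta,\qquad\mbox{where }\zeta\ge0,\ \E\,e^\zeta\le3 .
$$
By independence, the minimum exceeds $t$ with probability at most $C/t^2$. Together with \eqref{ui}, this shows that the variables $\iota_j(W_i)$ are uniformly integrable. Repeat the argument with $T\eta_j$ in place of $\eta_j$. Let $\lambda_j$ and $\lambda$ be the first laws in $T^2\eta_j$ and $T^2\eta$; the second laws are treated in the same way. We conclude that for $\xi_j\sim\lambda_j$ the variables $\iota_j(\xi_j)$ are uniformly integrable.

\smallskip
{\it Step 2: convergence of cell masses.}
Fix an integer $K>32$. Let $\tilde\eta_j$ be obtained from $\eta_j$ by spreading the mass of each $(\delta_j/K)$-cell uniformly over that cell. Then $\tilde\eta_j\to\eta$. If $m_j$ is a law in $\eta_j$, the corresponding new density is at most $Kf_j$, where $f_j=m_j[\cdot]_{\delta_j}/\delta_j$. We have seen that $\int f_j\log^+f_j\le C$. So the new densities, being tight, form a regular family.

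By Lemma \ref{smooth}, the first law $\tilde\lambda_j$ in $T^2\tilde\eta_j$ tends to $\lambda$ in total variation. In particular $\lambda$ has a density. By the Lipschitz property of $\Psi$, the laws $\lambda_j$ and $\tilde\lambda_j$ can be coupled within distance $16\delta_j/K$. The coupled points lie in different $\delta_j$-cells with probability at most
$$
\tilde\lambda_j\{\xi:\ \mathrm{dist}(\xi,\delta_j\Z)\le16\delta_j/K\},
$$
which tends to $32/K$. As $K$ is arbitrary,
\begin{equation}\label{tv}
\sum_{\delta_j\text{-cells }I}|\lambda_j(I)-\lambda(I)|\to0 .
\end{equation}

\smallskip
{\it Step 3: conclusion.}
By \eqref{tv}, $\lambda_j[\cdot]_{\delta_j}/\delta_j$ converges in $L^1(\R)$ to the density of $\lambda$. Hence $h_j=\log(\lambda_j[\cdot]_{\delta_j}/\mu_*[\cdot]_{\delta_j})$ converges in $\lambda$-measure to $h=\log\frac{d\lambda}{d\mu_*}$. Since $h_j$ is constant on $\delta_j$-cells, \eqref{tv} also shows that $h_j(\xi_j)$ converges in law to $h(\xi)$, where $\xi\sim\lambda$. The positive parts of $h_j(\xi_j)$ are uniformly integrable by Step 1, \eqref{ref} and \eqref{ui}. So are the negative parts, because $\E\,e^{-h_j(\xi_j)}\le1$. Thus $\E\,h_j(\xi_j)\to\E\,h(\xi)$, as required.
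\end{proof}

\subsection{Identifying the limit}
Fix $\eps>0$. We claim that there is $\delta_0\in(0,1]$ such that, for $\delta<\delta_0$ and $\eta\in\mathcal C$,
\begin{equation}\label{trap}
H_\delta(\eta)\le\eps\quad\Longrightarrow\quad H_\delta(T^2\eta)\le\eps .
\end{equation}
Otherwise there are $\delta_j\to0$ and $\eta_j\to\eta$ in $\mathcal C$ with $H_{\delta_j}(\eta_j)\le\eps<H_{\delta_j}(T^2\eta_j)$. Then \eqref{lsc} and Lemma \ref{key} give $H(\eta)\le\eps\le H(T^2\eta)\le H(\eta)$, which contradicts \eqref{strict}.

Fix $\delta<\delta_0$. Along a subsequence on which $\omega_{2n}\to\kappa$ we have $H_\delta(\omega_{2n})\to0$. Indeed, the contribution of each cell tends to $0$. The contribution of the distant cells is at most the sum over them of $-\mu_{2n}(I)\log\mu_*(I)-\nu_{2n}(I)\log\nu_*(I)$, which is uniformly small by \eqref{ref} and \eqref{ui}. Hence, by \eqref{trap}, $H_\delta(\omega_{2n})\le\eps$ for all large $n$.

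Let $\eta$ be any limit point of $(\omega_{2n})$. By the above we can choose $\delta_j\to0$ and $n_j$ such that $\omega_{2n_j}\to\eta$ and $H_{\delta_j}(\omega_{2n_j})\le\eps$. By \eqref{lsc}, $H(\eta)\le\eps$. As $\eps$ is arbitrary, $\eta=\kappa$. Thus $\omega_{2n}\to\kappa$ and $\omega_{2n+1}\to T\kappa$, which is (iii). The parameters were identified in Section \ref{first}.

Finally, suppose that $H(\omega_{2n})$ is finite for some $n$, and hence bounded from then on. By \eqref{lsc} there are $\delta_n\to0$ with $H_{\delta_n}(\omega_{2n+2})\ge H(\omega_{2n+2})-\frac1n$ for large $n$. Lemma \ref{key}, applied to $\eta_n=\omega_{2n}$, gives $H_{\delta_n}(\omega_{2n+2})\to H(\kappa)=0$. Therefore $H(\omega_{2n})\to0$. \qed

\end{document}
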